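\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The sharp quantitative fractional isoperimetric inequality\\ in the Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the fractional isoperimetric deficit in an abstract Wiener space controls the square of the distance from halfspaces, with optimal dependence on both the fractional order and the volume. This follows from an equally sharp stability estimate for Borell's inequality, which also gives the optimal dependence on the volume in the quantitative Gaussian isoperimetric inequality and proves a conjecture of Eldan.
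\end{abstract}

\section{Introduction}

Novaga, Pallara and Sire \cite{NPS} used the extension technique of \cite{CS,ST} to define a fractional perimeter $P_{\gamma,s}$ in an abstract Wiener space $(X,\gamma,H)$, and proved that halfspaces are its only minimisers at fixed volume. Our aim is to put this theorem in sharp quantitative form. We determine, up to an absolute constant, how much perimeter a set must pay for lying at a given distance from the halfspaces. For a set $E$ of measure $m$ this distance is the Fraenkel asymmetry
\[
\cA(E)=\inf\Bigl\{\frac{\gamma(E\triangle S)}{m}:\ S\text{ a halfspace},\ \gamma(S)=m\Bigr\}.
\]
Our main result is the following; the notation is fixed in Section \ref{secnot}.

\begin{theorem}\label{thmain}
There are absolute constants $c,C>0$ with the following property. Let $s\in(0,1/2)$, $m\in(0,1/2]$, and let $S_m\subset X$ be a halfspace of measure $m$. Then every measurable set $E\subset X$ with $\gamma(E)=m$ satisfies
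\begin{equation}\label{eqmain}
\frac{P_{\gamma,s}(E)-P_{\gamma,s}(S_m)}{P_{\gamma,s}(S_m)}\ \ge\ c\,\frac{s}{\log(1/m)}\,\cA(E)^2 .
\end{equation}
Moreover, if $\dim X\ge2$, there are sets of measure $m$, with arbitrarily small positive asymmetry, for which the opposite inequality holds with $C$ in place of $c$.
\end{theorem}

Thus the exponent and the joint dependence on $s$ and $m$ are optimal; we do not try to find the best value of $c$. The statement covers the whole range of the problem: volumes larger than $1/2$ are treated by taking complements, and for $s\ge1/2$ every set with $0<\gamma(E)<1$ has infinite perimeter (Remark \ref{remrange}). We shall in fact prove \eqref{eqmain} with $\cA(E)^2$ replaced by a stronger weighted asymmetry $\cW(E)$.

A quantitative version of the theorem in \cite{NPS} was obtained in $\R^n$ by Carbotti, Cito, La Manna and Pallara \cite{CCLP}. In our normalisation they bound the deficit from below by $C_{s,m}\cA(E)^{1/s}$, with a dimension-free constant and the non-sharp exponent $1/s>2$. For the Euclidean fractional perimeter the exponent $2$ is due to \cite{FFMMM}. For the classical Gaussian perimeter it was obtained in \cite{CFMP}, and with a dimension-free constant by Barchiesi, Brancolini and Julin \cite{BBJ}, who raise the question of the optimal dependence on the volume in \cite[Remark 2]{BBJ}. In Corollary \ref{corlocal} we improve their bound on the Fraenkel asymmetry by a factor of order $\log(1/m)$, and show that the new bound is optimal.

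We deduce Theorem \ref{thmain}, by subordination, from a stability estimate for Borell's inequality \cite{Bor}. This is Theorem \ref{thborell}, which is optimal in the exponent, in the correlation $\rho$ and in the volume. The first dimension-free estimate of this kind is due to Mossel and Neeman \cite{MN}. Eldan \cite{Eld} reached the exponent $2$ up to a logarithm, and conjectured a two-sided bound with no logarithm. Heilman \cite{Hei} obtained a modified form of that bound for sets whose barycentre stays away from the origin and, for such sets of measure $1/2$, the bound itself with $\rho^2(1-\rho)^2$ in place of the conjectured factor $1-\rho$. His estimate can be used to reach the exponent $2$ in \eqref{eqmain} for fixed $s$ and $m$, but with a constant that is not of the right order as $m\to0$ or $s\to1/2$. We prove Eldan's conjecture in full in Corollary \ref{coreldan}.

The proof starts from Eldan's idea of observing the set along a Brownian path. This expresses the deficit as a time integral of local barycentre defects (Lemma \ref{lemidentity}). The new step is to show that these defects cannot become small too quickly. We compare $E$ with a halfspace that minimises a truncated distance, and is therefore little affected by small remote pieces of $E$. We then follow that distance along the path (Lemma \ref{lemstatic} and Proposition \ref{proplocal}). This settles the case of sets close to a halfspace. The general case is reduced to it by a continuous deformation, as in \cite{Chr,DEFFL}; the deformation we use comes from \cite{MN}.

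\section{Notation and preliminary definitions}\label{secnot}

This section fixes the setting, introduces the weighted asymmetry and relates the fractional perimeter to the noise stability. The letters $c,C$ denote positive absolute constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. Constants written $c_m,C_m$ may depend on $m$.

\subsection{The Wiener space}

We refer to \cite{B} for the following facts. Let $X$ be a separable Banach space, $\gamma$ a nondegenerate centred Gaussian measure on $X$, and $H$ its Cameron--Martin space. Each $h\in H$ determines a centred Gaussian variable $\hat h$ on $X$ with variance $|h|_H^2$. A \emph{halfspace} is a set $\{\hat h<b\}$ with $|h|_H=1$ and $b\in\R$. We include the case $X=\R^n$ with the standard Gaussian measure $\gamma_n$, where $\hat h(x)=h\cdot x$.

We write $u=\sum_{k\ge0}u_k$ for the Wiener chaos expansion of $u\in L^2_\gamma(X)$, and $\|\cdot\|$ for the $L^2_\gamma$ norm. The Ornstein--Uhlenbeck semigroup, parametrised by $\rho=e^{-t}\in[0,1]$, is
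\[
T_\rho u(x)=\int_X u\bigl(\rho x+\sqrt{1-\rho^2}\,z\bigr)\,d\gamma(z)=\sum_{k\ge0}\rho^ku_k(x).
\]
Let $\phi$ and $\Phi$ be the density and the distribution function of $\gamma_1$. The ratio $\Phi/\phi$ is increasing, and the classical bounds $2/(x+\sqrt{x^2+4})\le\Phi(-x)/\phi(x)\le C/(1+x)$ for $x\ge0$ give
\begin{equation}\label{mills}
\phi(\beta)\asymp(1+|\beta|)\Phi(\beta)\quad(\beta\le3),\qquad
\phi(\beta)^2\le(\beta^2+2)\Phi(\beta)^2\quad(\beta\in\R).
\end{equation}
Halfspaces have the longest barycentre: if $\nu:\R^n\to[0,1]$, then
\begin{equation}\label{bary}
\int\nu\,d\gamma_n=\Phi(\sigma)\quad\Longrightarrow\quad\Bigl|\int\nu(z)\,z\,d\gamma_n(z)\Bigr|\le\phi(\sigma).
\end{equation}
Indeed, $\int(\nu-\chi_{\{\theta\cdot z<\sigma\}})(\theta\cdot z-\sigma)\,d\gamma_n\ge0$ for every unit vector $\theta$.

\subsection{Asymmetries}

From now on $m\in(0,1/2]$, $E$ is a measurable set with $\gamma(E)=m$, and
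\[
a=\Phi^{-1}(m)\le0,\qquad R=1+|a|,\qquad \psi(y)=\min\{1,R|y|\}.
\]
By \eqref{mills} we have $R^2\asymp\log(1/m)$, and $\phi(\sigma)\asymp Rm$ whenever $|\sigma-a|\le2/R$.

\begin{definition}
For a halfspace $S=\{\hat h<b\}$ we set
\[
W(E,S)=\frac1m\int_{E\triangle S}\psi(\hat h-b)\,d\gamma .
\]
The \emph{weighted asymmetry} $\cW(E)$ is the infimum of $W(E,S)$ over all halfspaces $S$, of any measure.
\end{definition}

On sets of measure $m$, both $\cA$ and $\cW$ are Lipschitz continuous for the distance $\gamma(E\triangle E')$.

\begin{lemma}\label{lemasym}
There is an absolute constant $\eps_0\in(0,1)$ such that $W(E,\{\hat h<b\})\le\eps_0$ implies $|b-a|\le1/R$. Moreover,
\[
c\,\cA(E)^2\le\cW(E)\le\cA(E)\le2 .
\]
\end{lemma}

\begin{proof}
Let $S=\{\hat h<b\}$. If $b>a+1/R$, consider the set $\{\hat h<a+1/(2R)\}\setminus E$. If $b<a-1/R$, consider $E\setminus\{\hat h<a-1/(2R)\}$. In either case the set lies in $E\triangle S$, has measure at least $cm$, and $\psi(\hat h-b)\ge1/2$ on it. This proves the first claim.

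Suppose that $W=W(E,S)\le\eps_0$. For $\kappa\in(0,1]$ the strip $\{|\hat h-b|\le\kappa/R\}$ has measure at most $C\kappa m$, so $\gamma(E\triangle S)\le m(C\kappa+W/\kappa)$. Optimising in $\kappa$ gives $\gamma(E\triangle S)\le Cm\sqrt W$. The halfspace $S'=\{\hat h<a\}$ satisfies $\gamma(S\triangle S')=|\gamma(S)-m|\le\gamma(E\triangle S)$, whence $\cA(E)\le C\sqrt W$. This proves $c\cA(E)^2\le\cW(E)$ when $\cW(E)<\eps_0$. The other case and the remaining inequalities are immediate.
\end{proof}

\subsection{Noise stability and fractional perimeters}

For $\rho\in[0,1)$ let $\varphi_\rho(\cdot,\cdot)$ and $\Lambda_\rho(\cdot,\cdot)$ be the joint density and the joint distribution function of two standard Gaussian variables with correlation $\rho$. Recall that $\partial_\rho\Lambda_\rho=\varphi_\rho$. On the diagonal we abbreviate
\[
\Lambda_\rho(\alpha)=\Lambda_\rho(\alpha,\alpha),\qquad
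\varphi_\rho(\alpha)=\varphi_\rho(\alpha,\alpha)=\frac{e^{-\alpha^2/(1+\rho)}}{2\pi\sqrt{1-\rho^2}} .
\]
Borell's inequality \cite{Bor} (see also \cite{MN}) states that, for measurable sets $F,F'\subset\R^n$,
\begin{equation}\label{borell}
\int_FT_\rho\chi_{F'}\,d\gamma_n\le\Lambda_\rho\bigl(\Phi^{-1}(\gamma_n(F)),\Phi^{-1}(\gamma_n(F'))\bigr).
\end{equation}
The \emph{noise stability} of $E$ and its \emph{deficit} are
\[
Q_\rho(E)=\int_ET_\rho\chi_E\,d\gamma,\qquad D_\rho(E)=\Lambda_\rho(a)-Q_\rho(E).
\]
Halfspaces of measure $m$ have zero deficit. If $S=\{\hat h<a\}$ and $g=\chi_E-\chi_S$, then
\begin{equation}\label{expand}
D_\rho(E)=2L_\rho(E,S)-\int_Xg\,T_\rho g\,d\gamma\le2L_\rho(E,S),
\end{equation}
where $L_\rho(E,S)=-\int_Xg\,T_\rho\chi_S\,d\gamma$. Since $g$ has mean zero,
\begin{equation}\label{defL}
L_\rho(E,S)=\int_{E\triangle S}\Bigl|\Phi\Bigl(\frac{a-\rho\hat h}{\sqrt{1-\rho^2}}\Bigr)-\Phi\Bigl(\frac{a-\rho a}{\sqrt{1-\rho^2}}\Bigr)\Bigr|\,d\gamma .
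\end{equation}

As in \cite{NPS}, for $s\in(0,1)$ we let $P_{\gamma,s}(E)=[\chi_E]_{H^s_\gamma}$, where
\[
[u]^2_{H^s_\gamma}=\inf\Bigl\{\int_{X\times\R^+}\bigl(|\nabla_\gamma v|_H^2+|\partial_yv|^2\bigr)y^{1-2s}\,d\gamma\,dy:\ v(\cdot,0)=u\Bigr\}.
\]
This problem decouples along the chaos expansion, and rescaling $y$ shows that $[u]^2_{H^s_\gamma}$ is a positive multiple, depending only on $s$, of $\sum_kk^s\|u_k\|^2$; see \cite{ST} and \cite[Section 2.3]{NPS}. Since $k^s=\frac{s}{\Gamma(1-s)}\int_0^\infty(1-e^{-kt})t^{-1-s}dt$, there is $d_s>0$ such that
\begin{equation}\label{subord}
P_{\gamma,s}(E)^2=d_s\int_0^\infty\bigl(m-Q_{e^{-t}}(E)\bigr)\frac{dt}{t^{1+s}} .
\end{equation}

\section{A sharp form of Borell's inequality}

The proof of Theorem \ref{thmain} rests on the following estimate.

\begin{theorem}\label{thborell}
For every $\rho\in(0,1)$ and every $E\subset X$ of measure $m\in(0,1/2]$,
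\begin{equation}\label{eqborell}
D_\rho(E)\ge c\,K_\rho\,\cW(E),\qquad\text{where}\quad K_\rho=\frac{\rho(1-\rho)\varphi_\rho(a)}{R^2}.
\end{equation}
\end{theorem}

We first work in $X=\R^n$, with $\rho$ fixed. For $t\in[0,1)$ and $w\in\R^n$ we use the change of variables $x=w+\sqrt{1-t}\,z$, and denote by $\av{G}=\av{G}_{t,w}$ the integral of $G$ with respect to $d\gamma_n(z)$. If $G$ is a bounded function of $x$, then $\av G$ is smooth in $(t,w)$ and
\begin{equation}\label{heat}
\bigl(\partial_t+\tfrac12\Delta\bigr)\av G=0,\qquad\nabla\av G=\frac{\av{Gz}}{\sqrt{1-t}},
\end{equation}
where $\nabla$ and $\Delta$ act on $w$. We define $\alpha=\alpha(t,w)\in\R$ and $p=p(t,w)\in\R^n$ by
\[
\av{\chi_E}=\Phi(\alpha),\qquad\av{\chi_Ez}=-\phi(\alpha)\,p .
\]
By \eqref{bary}, $|p|\le1$. Let $B_t$ be a standard Brownian motion in $\R^n$. The next lemma turns the argument of \cite{Eld} into an identity, by means of the function $\Lambda_\rho$ used in \cite{MN}.

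\begin{lemma}\label{lemidentity}
With $r=r(t)=(\rho-t)/(1-t)$, we have
\begin{equation}\label{identity}
D_\rho(E)=(1-\rho)\int_0^\rho\E\bigl[\bigl(\varphi_r(\alpha)(1-|p|^2)\bigr)(t,B_t)\bigr]\frac{dt}{(1-t)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F=\av{\chi_E}$ and $J(t,v)=\Lambda_{r(t)}(\Phi^{-1}(v))$. Then $J(0,F(0,0))=\Lambda_\rho(a)$ and $J(\rho,v)=v^2$, so that $\E J(\rho,F(\rho,B_\rho))=Q_\rho(E)$. Set $\kappa=\sqrt{(1-r)/(1+r)}$. At $v=\Phi(\alpha)$ we find $\partial_vJ=2\Phi(\kappa\alpha)$ and
\begin{equation}\label{derJ}
\partial_v^2J=\frac{2\kappa\phi(\kappa\alpha)}{\phi(\alpha)}=\frac{2(1-r)\varphi_r(\alpha)}{\phi(\alpha)^2},\qquad
\partial_tJ=-\frac{1-r}{1-t}\,\varphi_r(\alpha).
\end{equation}
By \eqref{heat}, $|\nabla F|^2=\phi(\alpha)^2|p|^2/(1-t)$, and therefore
\[
\bigl(\partial_t+\tfrac12\Delta\bigr)\bigl[J(t,F)\bigr]=-\frac{1-r}{1-t}\,\varphi_r(\alpha)(1-|p|^2).
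\]
The function $J(t,F)$ and its gradient are bounded on $[0,\rho]\times\R^n$, and $1-r=(1-\rho)/(1-t)$. Hence \eqref{identity} follows from It\^o's formula.
\end{proof}

We now select a reference halfspace. We write $x=(x_1,x')$, and similarly for other vectors; if $n=1$, the primed variables are absent.

\begin{lemma}\label{lemchoice}
If $\cW(E)<\eps_0$, then after a rotation $\cW(E)=W(E,S)$ for a halfspace $S=\{x_1<b\}$ with $|b-a|\le1/R$. Setting
\[
g=\chi_E-\chi_S,\qquad y=x_1-b,\qquad\Sigma=\{|y|<1/R\},
\]
we have
\begin{equation}\label{orth}
\int_\Sigma g\,d\gamma_n=0,\qquad\int_\Sigma g\,x'\,d\gamma_n=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $mW(E,\{\theta\cdot x<b\})=\int G(x,\theta\cdot x-b)\,d\gamma_n$, where $G(x,y)=|\chi_E(x)-\chi_{\{y<0\}}|\psi(y)$. This function is Lipschitz in $y$, and for $y\ne0,\pm1/R$ its derivative is $R(\chi_E(x)-\chi_{\{y<0\}})\chi_{\{|y|<1/R\}}$. By continuity and Lemma \ref{lemasym}, the infimum over $(\theta,b)\in\mathbb S^{n-1}\times\R$ is attained, with $|b-a|\le1/R$. We may assume that $\theta=e_1$. By dominated convergence we can differentiate in $b$, and along the curves $\theta=e_1\cos\eps+e_i\sin\eps$ with $i\ge2$. This gives \eqref{orth}.
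\end{proof}

Until the end of Proposition \ref{proplocal} we assume that $0<\cW(E)<\eps_0$, keep the notation of Lemma \ref{lemchoice}, and write $\psi=\psi(y)$. Notice that $gy=|g||y|$. We define the following functions of $(t,w)$:
\[
\beta=\frac{b-w_1}{\sqrt{1-t}},\qquad N=\frac{\phi(\beta)}{R\sqrt{1-t}},\qquad
\xi=\frac{\av{|g|\psi}}{N},\qquad\lambda=\frac{R\av{|g||y|}}{N}.
\]
Then $\av{\chi_S}=\Phi(\beta)$, $y=\sqrt{1-t}\,(z_1-\beta)$ and $0<\xi\le\lambda$. The function $\xi$ is a localised version of the weighted asymmetry, and
\[
\xi_0:=\xi(0,0)\asymp\cW(E).
\]
When $m$ is small, the weight $\varphi_r(\alpha)$ in \eqref{identity} favours Brownian paths with a large drift. For this reason we set
\[
\tau=\frac{1+\rho}2,\qquad\mu=\frac b\tau,\qquad
\Omega=\{(t,w):\ 0\le t\le\rho/4,\ |w_1-\mu t|\le1\}.
\]
In $\Omega$ we have $t\le1/4$, $t/\tau\le1/4$ and $|\sqrt{1-t}\,\beta-b(1-t/\tau)|\le1$. Since $b\le1$, it follows from \eqref{mills} that in $\Omega$
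\begin{equation}\label{inOmega}
\beta\le3,\quad1+|\beta|\asymp R,\quad N\asymp\Phi(\beta),\quad
\phi(\sigma)\asymp RN\ \text{ if }|\sigma-\beta|\le1/R .
\end{equation}
Moreover, using $y$ as a variable of integration,
\begin{equation}\label{defj}
\av G=RN\iint G\,j(y)\,dy\,d\gamma_{n-1}(z'),\qquad j(y)=\frac{\phi(\beta+y/\sqrt{1-t})}{\phi(\beta)},
\end{equation}
and $|\log j(y)|\le CR|y|$ for $|y|\le1/R$. We denote by $j_0$ the function $j$ at $(t,w)=(0,0)$.

\begin{lemma}\label{lemmoments}
At every point of $\Omega$ where $\xi$ is smaller than a suitable absolute constant,
\begin{equation}\label{mom1}
\av{|g|}\le CN\sqrt\xi,\qquad\lambda\le CR^2\sqrt\xi,
\end{equation}
and every function $\nu$ with $|\nu|\le|g|\psi$ satisfies
\begin{equation}\label{mom2}
\av\nu^2+|\av{\nu z'}|^2\le CN^2\sqrt\xi\,\lambda .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{defj}, the strip $\{R|y|\le\sqrt\xi\}$ contributes at most $CN\sqrt\xi$ to $\av{|g|}$. Its complement contributes at most $\av{|g|\psi}/\sqrt\xi=N\sqrt\xi$.

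Next let $M=(\beta^2+2\log(1/\xi))^{1/2}$, so that $\phi(M)=\xi\phi(\beta)$. Since $|y|\le2M+|z_1|\chi_{\{|z_1|>M\}}$,
\[
\av{|g|\psi|y|}\le2MN\xi+2\xi\phi(\beta)\le CRN\sqrt\xi .
\]
As $R|y|\le\psi+R\psi|y|$, this gives the second bound in \eqref{mom1}.

For \eqref{mom2}, by taking positive and negative parts we may assume that $\nu\ge0$ and $\av\nu>0$. Write $\av\nu=\delta\Phi(\beta)=\Phi(\sigma)$, where $\delta\le C\xi\le1$. Then $\sigma\le\beta$, and the monotonicity of $\Phi/\phi$ gives $\delta\le\phi(\sigma)/\phi(\beta)$, that is, $\sigma^2\le\beta^2+2\log(1/\delta)$. By \eqref{bary} and \eqref{mills},
\[
|\av{\nu z}|^2\le\av\nu^2\bigl(\beta^2+2+2\log(1/\delta)\bigr).
\]
On the other hand, writing $z_1=\beta+(z_1-\beta)$, we get
\[
\av{\nu z_1}^2\ge\beta^2\av\nu^2-2|\beta|\av\nu\av{\nu|z_1-\beta|}.
\]
The terms $\beta^2\av\nu^2$ cancel when we subtract. Since $\av{\nu|z_1-\beta|}\le CN\lambda/R$, we obtain
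\[
\av\nu^2+|\av{\nu z'}|^2\le CN^2\bigl(\delta^2(1+\log(1/\delta))+\delta\lambda\bigr)\le CN^2(\xi^{3/2}+\xi\lambda).
\]
We conclude by using $\xi\le\lambda$.
\end{proof}

The signed displacement of $E$ from $S$ inside $\Sigma$, and its heat extension, are
\[
u(x')=R\int_{-1/R}^{1/R}g(b+y,x')\,j_0(y)\,dy,\qquad V(t,w')=\av u .
\]

\begin{lemma}\label{lemV}
For $0\le t\le1/4$ we have $\E\bigl[(V^2+|\nabla V|^2)(t,B_t')\bigr]\le Ct\,\xi_0$.
\end{lemma}

\begin{proof}
Fix $x'$ and let $I=\{y:\ |y|<1/R,\ g(b+y,x')\ne0\}$. Since $\int_I|y|\,dy\ge|I|^2/4$,
\[
u(x')^2\le CR^2|I|^2\le CR\int|g(b+y,x')|\,\psi(y)\,j_0(y)\,dy .
\]
By \eqref{defj}, $\|u\|^2\le C\xi_0$. By \eqref{orth}, the components of $u$ in the chaoses of order $0$ and $1$ vanish. As $V(t,\sqrt t\,x')=T_{\sqrt t}\,u(x')$, the expectation in the statement equals
\[
\sum_{k\ge2}(t^k+kt^{k-1})\|u_k\|^2\le3t\|u\|^2 .\qedhere
\]
\end{proof}

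The next lemma compares $\lambda$ with the barycentre defect $1-|p|^2$.

\begin{lemma}\label{lemstatic}
There is an absolute constant $\zeta\in(0,1)$ such that on the set
\[
\cG=\{(t,w)\in\Omega:\ \xi(t,w)\le\zeta\}
\]
Lemma \ref{lemmoments} applies, $|\alpha-\beta|\le1/R$, $p_1\ge1/2$, and
\begin{align}
&R^2\bigl(|\alpha-\beta|^2+|p'|^2\bigr)\le C\bigl(V^2+|\nabla V|^2+\sqrt\xi\,\lambda\bigr),\label{static1}\\
&\lambda\le C\bigl(R^2(1-|p|^2)+V^2+|\nabla V|^2\bigr).\label{static2}
\end{align}
\end{lemma}

\begin{proof}
The constants below do not depend on $\zeta$, provided that it is small. We have
\[
\av g=\Phi(\alpha)-\Phi(\beta),\qquad\av{gz'}=-\phi(\alpha)p' .
\]
By \eqref{mom1} and \eqref{inOmega}, for small $\zeta$ this gives $|\alpha-\beta|\le1/R$, and then
\begin{equation}\label{aux1}
R^2\bigl(|\alpha-\beta|^2+|p'|^2\bigr)\le CN^{-2}\bigl(\av g^2+|\av{gz'}|^2\bigr).
\end{equation}
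Let $\nu=g\,(1-\chi_\Sigma\,j_0/j)$. Since $|\log(j_0/j)|\le CR|y|$ in $\Sigma$, we have $|\nu|\le C|g|\psi$. By \eqref{defj} and \eqref{heat},
\[
\av g=NV+\av\nu,\qquad\av{gz'}=N\sqrt{1-t}\,\nabla V+\av{\nu z'} .
\]
Now \eqref{static1} follows from \eqref{aux1} and \eqref{mom2}.

The definitions of $\alpha$, $\beta$ and $p$ give
\[
\frac{N\lambda}{R\sqrt{1-t}}=\av{g(z_1-\beta)}=\phi(\alpha)(1-p_1)+\int_\alpha^\beta(\beta-\sigma)\phi(\sigma)\,d\sigma .
\]
Both terms on the right are nonnegative, so by \eqref{inOmega}
\[
\lambda\asymp R^2\bigl(1-p_1+|\alpha-\beta|^2\bigr).
\]
In particular $1-p_1\le C\sqrt\xi\le1/2$ by \eqref{mom1}, if $\zeta$ is small. Hence $1-p_1\le1-p_1^2=1-|p|^2+|p'|^2$, and \eqref{static1} yields
\[
\lambda\le C\bigl(R^2(1-|p|^2)+V^2+|\nabla V|^2\bigr)+C\sqrt\zeta\,\lambda .
\]
For small $\zeta$ the last term is absorbed by the left-hand side.
\end{proof}

We can now treat sets that are close to a halfspace.

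\begin{proposition}\label{proplocal}
There is an absolute constant $\eps_1\in(0,\eps_0)$ such that \eqref{eqborell} holds for all $E\subset\R^n$ with $\cW(E)\le\eps_1$.
\end{proposition}

\begin{proof}
If $\cW(E)=0$, the claim follows from \eqref{identity}. Otherwise we use the notation above, and choose $\eps_1$ so small that $\xi_0\le\zeta/2$. Let $Y_t=B_t+\mu te_1$, and for $t\le\rho/4$ set
\[
I_\lambda(t)=\E\bigl[(\lambda\chi_\cG)(t,Y_t)\bigr],\qquad
I_p(t)=\E\bigl[((1-|p|^2)\chi_\cG)(t,Y_t)\bigr].
\]

\emph{Step 1: $\xi_0$ is controlled by $I_\lambda$.} Both $N$ and $N\xi$ are annihilated by $\partial_t+\frac12\Delta$, and $\nabla\log N=\beta e_1/\sqrt{1-t}$. Therefore
\[
\bigl(\partial_t+\tfrac12\Delta\bigr)\xi=-\frac{\beta}{\sqrt{1-t}}\,\partial_1\xi,\qquad
\nabla\xi=\frac{\av{|g|\psi\,(z-\beta e_1)}}{N\sqrt{1-t}} .
\]
On $\cG$ we thus have $|\partial_1\xi|\le C\lambda/R$, while \eqref{mom2} bounds the squared norm of the remaining components of $\nabla\xi$ by $C\lambda$. Since $\lambda\le CR^2$ by \eqref{mom1}, we obtain
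\begin{equation}\label{gradxi}
R|\partial_1\xi|+|\nabla\xi|^2\le C\lambda\le CR^2\qquad\text{on }\cG .
\end{equation}
Fix a smooth function $\eta$ on $[0,\infty)$ with $0\le\eta(v)\le v$, $\eta(v)=v$ for $v\le\zeta/2$, and $\eta(v)=0$ for $v\ge\zeta$. Fix also $\omega\in C_c^\infty(-1,1)$ with $0\le\omega\le1=\omega(0)$. The function
\[
\Theta(t,w)=\eta(\xi(t,w))\,\omega(w_1-\mu t),\qquad0\le t\le\rho/4,
\]
is smooth and bounded, with bounded gradient. It satisfies $\Theta(0,0)=\xi_0$ and $\Theta\le\lambda\chi_\cG$. Furthermore,
\begin{align*}
\bigl(\partial_t+\mu\partial_1+\tfrac12\Delta\bigr)\Theta
={}&\omega\,\eta'(\xi)\Bigl(\mu-\frac\beta{\sqrt{1-t}}\Bigr)\partial_1\xi+\tfrac12\omega\,\eta''(\xi)|\nabla\xi|^2\\
&+\omega'\eta'(\xi)\,\partial_1\xi+\tfrac12\omega''\eta(\xi).
\end{align*}
By \eqref{gradxi} and $|\mu|+|\beta|\le CR$, the modulus of the right-hand side is at most $C\lambda\chi_\cG$. It\^o's formula for $\Theta(t,Y_t)$ then gives
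\begin{equation}\label{step1}
\xi_0\le I_\lambda(t)+C\int_0^tI_\lambda(\sigma)\,d\sigma,\qquad0\le t\le\rho/4 .
\end{equation}

\emph{Step 2: $\xi_0$ is controlled by $I_p$.} Since $Y_t'=B_t'$, \eqref{static2} and Lemma \ref{lemV} give $I_\lambda(t)\le CR^2I_p(t)+Ct\xi_0$. Averaging \eqref{step1} over $(0,t_0)$, with $t_0\le\rho/4$, we get
\[
\xi_0\le\frac C{t_0}\int_0^{t_0}I_\lambda(t)\,dt\le\frac{CR^2}{t_0}\int_0^{t_0}I_p(t)\,dt+Ct_0\,\xi_0 .
\]
We take $t_0=c_0\rho$, with $c_0$ a small absolute constant, and absorb the last term. Thus
\begin{equation}\label{step2}
\int_0^{t_0}I_p(t)\,dt\ge\frac{c\rho}{R^2}\,\xi_0 .
\end{equation}

\emph{Step 3: $I_p$ is controlled by the deficit.} On $\cG$ we have $|\alpha^2-\beta^2|\le C$ and $1-r^2\le C(1-\rho^2)$. Since $(1-t)(1+r)=2(\tau-t)$, it follows that
\[
\varphi_r(\alpha)\ge\frac c{\sqrt{1-\rho^2}}\exp\Bigl(-\frac{(b-w_1)^2}{2(\tau-t)}\Bigr)\qquad\text{on }\cG .
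\]
Let $B^1_t$ and $Y^1_t$ be the first coordinates of $B_t$ and $Y_t$. For $G\ge0$, the Cameron--Martin formula reads $\E G(B_t)=\E[G(Y_t)\exp(-\mu B_t^1-\mu^2t/2)]$. Now $b-Y^1_t=\mu(\tau-t)-B^1_t$, and $|B^1_t|\le1$ when $(t,Y_t)\in\cG$. On this event,
\[
\frac{(b-Y_t^1)^2}{2(\tau-t)}+\mu B_t^1+\frac{\mu^2t}2=\frac{b^2}{1+\rho}+\frac{(B^1_t)^2}{2(\tau-t)}\le\frac{a^2}{1+\rho}+C .
\]
Hence, for $t\le t_0$, the expectation in \eqref{identity} is at least $c\,\varphi_\rho(a)I_p(t)$. The integrand in \eqref{identity} is nonnegative for all $t$, so \eqref{step2} gives
\[
D_\rho(E)\ge c(1-\rho)\varphi_\rho(a)\int_0^{t_0}I_p(t)\,dt\ge cK_\rho\,\xi_0\ge cK_\rho\cW(E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thborell}]
Let first $E\subset\R^n$. By Proposition \ref{proplocal} we may assume that $\cW(E)>\eps_1$, and hence that $\cA(E)>\eps_1$. For $\sigma\in[0,1]$ define
\[
E_\sigma=\{(x,x_{n+1})\in\R^{n+1}:\ \Phi(x_{n+1})<T_\sigma\chi_E(x)\}.
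\]
These sets have measure $m$. They depend continuously on $\sigma$, because the measure of $E_\sigma\triangle E_{\sigma'}$ is the $L^1$ norm of $T_\sigma\chi_E-T_{\sigma'}\chi_E$. Moreover, $E_0$ is a halfspace and $E_1=E\times\R$.

We claim that $D_\rho(E_\sigma)\le D_\rho(E)$. Let $(U_1,U_2)$ and $(Z_1,Z_2)$ be independent pairs of $\rho$-correlated standard Gaussian vectors in $\R^n$. The two vectors $\sigma U_i+\sqrt{1-\sigma^2}Z_i$ are again $\rho$-correlated. Conditioning on $(U_1,U_2)$ and applying \eqref{borell}, we get
\[
Q_\rho(E)\le\E\,\Lambda_\rho\bigl(\Phi^{-1}(T_\sigma\chi_E(U_1)),\Phi^{-1}(T_\sigma\chi_E(U_2))\bigr)=Q_\rho(E_\sigma),
\]
which proves the claim.

Next, $\cA(E)\le2\cA(E_1)$. Indeed, by Fubini's theorem every halfspace $S\subset\R^{n+1}$ has a slice $\tilde S\subset\R^n$ with $\gamma_n(E\triangle\tilde S)\le\gamma_{n+1}(E_1\triangle S)$. This slice contains, or is contained in, a halfspace of measure $m$. The two differ by a set of measure $|\gamma_n(\tilde S)-m|\le\gamma_n(E\triangle\tilde S)$.

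By continuity there is therefore $\sigma$ with $\cA(E_\sigma)=\eps_1/2$. By Lemma \ref{lemasym}, $c\eps_1^2\le\cW(E_\sigma)\le\eps_1$. Proposition \ref{proplocal} gives $D_\rho(E)\ge D_\rho(E_\sigma)\ge cK_\rho$, and \eqref{eqborell} follows because $\cW(E)\le2$.

Finally, let $X$ be infinite dimensional. Let $(h_i)$ be an orthonormal basis of $H$, and let $f_n$ be the conditional expectation of $\chi_E$ given $\hat h_1,\dots,\hat h_n$, so that $f_n\to\chi_E$ in $L^1_\gamma$. The cylindrical sets $F_n=\{\Phi(\hat h_{n+1})<f_n\}$ have measure $m$, and
\[
\int_X|\chi_{F_n}-f_n|\,d\gamma=2\int_Xf_n(1-f_n)\,d\gamma\to0 .
\]
Hence $\gamma(F_n\triangle E)\to0$. Each $F_n$ has the same deficit as its base in $\R^{n+1}$, and its weighted asymmetry is not larger. So \eqref{eqborell} holds for $F_n$, and it passes to the limit.
\end{proof}

Let us show that Theorem \ref{thborell} cannot be improved.

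\begin{proposition}\label{propsharp}
Let $\dim X\ge2$. For every $m\in(0,1/2]$ and every $\eps>0$ smaller than an absolute constant, there is a set $E$ of measure $m$ such that
\[
\cA(E)\asymp\eps\qquad\text{and}\qquad D_\rho(E)\le CK_\rho\,\eps^2\quad\text{for all }\rho\in(0,1).
\]
\end{proposition}

\begin{proof}
Let $h_1,h_2\in H$ be orthonormal, and set
\begin{equation}\label{example}
E=\{\hat h_1<f(\hat h_2)\},\qquad\text{where}\quad\Phi(f(v))=m\bigl(1+\eps(\cos v-e^{-1/2})\bigr).
\end{equation}
Then $\gamma(E)=m$ and $|f-a|+|f'|\le C\eps/R\le1/R$. Comparison with $S=\{\hat h_1<a\}$ gives $\cA(E)\le2\eps$. The conditional probability of any halfspace given $\hat h_2$ is a monotone function of $\hat h_2$, and the cosine has positive $L^1_{\gamma_1}$ distance from the monotone functions. Hence $\cA(E)\ge c\eps$.

For $v,v'\in[a-1/R,a+1/R]$ we have
\begin{equation}\label{boundphi}
\varphi_\rho(v,v')\le\frac1{2\pi\sqrt{1-\rho^2}}\exp\Bigl(-\frac{(v+v')^2}{4(1+\rho)}\Bigr)\le C\varphi_\rho(a).
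\end{equation}
The derivative of $v\mapsto\Phi((a-\rho v)/\sqrt{1-\rho^2})$ is $-\rho\varphi_\rho(a,v)/\phi(v)$. So \eqref{expand}, \eqref{defL} and \eqref{boundphi} give $D_\rho(E)\le C\rho\varphi_\rho(a)\eps^2/R^2$, which is the claim for $\rho\le1/2$.

For $\rho\ge1/2$, let $Z_1,Z_2$ be $\rho$-correlated standard Gaussian variables and put $v_i=f(Z_i)$. Then $Q_\rho(E)=\E\Lambda_\rho(v_1,v_2)$. The function $\Lambda_\rho\circ\Phi^{-1}$ is convex by \eqref{derJ}, so $\Lambda_\rho(a)\le\E\Lambda_\rho(v_i)$. Thus
\[
2D_\rho(E)\le\E\bigl[\Lambda_\rho(v_1)+\Lambda_\rho(v_2)-2\Lambda_\rho(v_1,v_2)\bigr]
=\E\int_{v_1}^{v_2}\!\!\int_{v_1}^{v_2}\varphi_\rho(v,v')\,dv\,dv' .
\]
We conclude by \eqref{boundphi} and $\E|v_1-v_2|^2\le C(1-\rho)\eps^2/R^2$.
\end{proof}

As a first consequence we obtain \cite[Conjecture 7]{Eld}. The smallness assumption made there is not needed.

\begin{corollary}\label{coreldan}
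Let $E\subset\R^n$ have measure $m\in(0,1)$. Let $S_E$ be the halfspace of measure $m$ whose barycentre has the direction of $\int_Ex\,d\gamma_n$ (any direction, if this vector is zero). Then, for all $\rho\in(0,1)$,
\[
c_m(1-\rho)L_\rho(E,S_E)\le D_\rho(E)\le2L_\rho(E,S_E).
\]
\end{corollary}

\begin{proof}
The definitions of $D_\rho$ and $L_\rho$ make sense for every $m\in(0,1)$ and are invariant under complementation, so we may take $m\le1/2$. The upper bound is \eqref{expand}. For the lower bound we first show that
\begin{equation}\label{barW}
W(E,S_E)\le C_m\cW(E).
\end{equation}
This is clear if $\cW(E)>\eps_1$. It is also clear if $\cW(E)=0$, since then $E$ is a halfspace up to a null set.

In the remaining case we apply Lemma \ref{lemstatic} at $(t,w)=(0,0)$, where $\alpha=a$, $\beta=b$, and both $V$ and $\nabla V$ vanish. By \eqref{static1} and \eqref{mom1}, $|a-b|^2+|p'|^2\le C\xi_0$. We have $S_E=\{\theta\cdot x<a\}$ with $\theta=p/|p|$. Since $p_1\ge1/2$, it follows that $\theta_1\ge1/2$ and $1-\theta_1\le|\theta'|\le2|p'|$. Hence
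\[
\theta\cdot x-a=\theta_1y+\ell(x'),\qquad\ell(x')=\theta_1b-a+\theta'\cdot x',\qquad\|\ell\|^2\le C_m\xi_0 .
\]
Where $|y|>2|\ell|$, the function $\theta\cdot x-a$ has the sign of $y$ and modulus at most $2|y|$. This region therefore contributes at most $2W(E,S)=2\cW(E)$ to $W(E,S_E)$. Where $|y|\le2|\ell|$, we have $\psi(\theta\cdot x-a)\le3R|\ell|$. Integrating first in $x_1$, we see that this region contributes at most $C_m\|\ell\|^2$. This proves \eqref{barW}.

Write $L_\rho=L_\rho(E,S_E)$. By \eqref{defL} and \eqref{barW}, $L_\rho\le C_m\cW(E)/\sqrt{1-\rho}$. If $\rho\ge1/2$, then $K_\rho\ge c_m\sqrt{1-\rho}$, and the claim follows from Theorem \ref{thborell}. If $\rho\le1/2$, then $K_\rho\ge c_m\rho$. Since $g=\chi_E-\chi_{S_E}$ has mean zero, the chaos expansion, \eqref{expand} and $D_{1/2}(E)\ge0$ give
\[
\int g\,T_\rho g\,d\gamma_n\le2\rho\int g\,T_{1/2}\,g\,d\gamma_n\le4\rho L_{1/2}\le C_m\rho\,\cW(E)\le C_mD_\rho(E).
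\]
Using \eqref{expand} once more, we get $2L_\rho\le(1+C_m)D_\rho(E)$.
\end{proof}

\section{The fractional isoperimetric problem}

We first look at the classical Gaussian perimeter $P_\gamma$ in $\R^n$, normalised so that $P_\gamma(S_m)=\phi(a)$. It is proved in \cite{BBJ} that
\[
(m\cA(E))^2\le C(1+a^2)\,\phi(a)\bigl(P_\gamma(E)-\phi(a)\bigr).
\]
Since $Rm\asymp\phi(a)$, the next result says that the factor $1+a^2$ can be removed, and that no further gain is possible.

\begin{corollary}\label{corlocal}
Every $E\subset\R^n$ of measure $m\in(0,1/2]$ satisfies
\[
\frac{P_\gamma(E)-P_\gamma(S_m)}{P_\gamma(S_m)}\ge\frac{c}{\log(1/m)}\,\cA(E)^2 .
\]
For $n\ge2$ this is optimal up to the value of $c$.
\end{corollary}

\begin{proof}
Ledoux's inequality \cite{Led} states that $m-Q_\rho(E)\le(2\pi)^{-1/2}(\arccos\rho)\,P_\gamma(E)$. By Theorem \ref{thborell},
\[
m-Q_\rho(E)=\int_\rho^1\varphi_r(a)\,dr+D_\rho(E)\ge\int_\rho^1\varphi_r(a)\,dr+cK_\rho\cW(E).
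\]
Multiplying by $\sqrt{2\pi}/\arccos\rho$ and letting $\rho\to1$, we get $P_\gamma(E)\ge\phi(a)(1+c\cW(E)/R^2)$. The inequality now follows from Lemma \ref{lemasym}. For the sets in \eqref{example}, the concavity of $\phi\circ\Phi^{-1}$ gives
\[
P_\gamma(E)=\int\phi(f)\sqrt{1+(f')^2}\,d\gamma_1\le\phi(a)\bigl(1+C\eps^2/R^2\bigr),
\]
which proves optimality.
\end{proof}

We turn to the fractional perimeter. Let $q(t)=e^{-t}\varphi_{e^{-t}}(a)$. Then
\[
m-\Lambda_{e^{-t}}(a)=\int_0^tq(\sigma)\,d\sigma,\qquad K_{e^{-t}}=\frac{(1-e^{-t})\,q(t)}{R^2}.
\]
By \eqref{subord} and Tonelli's theorem,
\begin{align}
P_{\gamma,s}(S_m)^2&=\frac{d_s}s\int_0^\infty q(t)\,t^{-s}\,dt,\label{Phalf}\\
P_{\gamma,s}(E)^2&=P_{\gamma,s}(S_m)^2+d_s\int_0^\infty D_{e^{-t}}(E)\,\frac{dt}{t^{1+s}} .\label{Pdef}
\end{align}

\begin{remark}\label{remrange}
The function $q$ decays exponentially at infinity, and $\sqrt t\,q(t)$ has a finite positive limit as $t\to0$. Hence $P_{\gamma,s}(S_m)$ is finite exactly when $s<1/2$. Since $D_\rho(E)\ge0$, for $s\ge1/2$ every set with $0<\gamma(E)<1$ has infinite $s$-perimeter. The uniqueness statement in \cite[Theorem 1.1]{NPS} should therefore be read for $s<1/2$.
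\end{remark}

It remains to integrate the estimates of the previous section.

\begin{proof}[Proof of Theorem \ref{thmain}]
The function $e^tq(t)$ is decreasing, so
\[
\int_1^\infty q(t)\,t^{-s}\,dt\le q(1)\le\int_0^1q(t)\,t^{-s}\,dt .
\]
Moreover, $(1-e^{-t})/t$ is at most $1$ for all $t>0$, and at least $1/2$ for $t\le1$. Therefore, by \eqref{Phalf},
\begin{equation}\label{intK}
d_s\int_0^\infty K_{e^{-t}}\,\frac{dt}{t^{1+s}}\asymp\frac{d_s}{R^2}\int_0^\infty q(t)\,t^{-s}\,dt=\frac s{R^2}\,P_{\gamma,s}(S_m)^2 .
\end{equation}
Combining \eqref{Pdef}, Theorem \ref{thborell} and \eqref{intK}, we obtain
\[
P_{\gamma,s}(E)^2\ge P_{\gamma,s}(S_m)^2\Bigl(1+\frac{cs}{R^2}\,\cW(E)\Bigr).
\]
Since $s\cW(E)/R^2\le1$ and $R^2\asymp\log(1/m)$, taking square roots gives
\[
\frac{P_{\gamma,s}(E)-P_{\gamma,s}(S_m)}{P_{\gamma,s}(S_m)}\ge c\,\frac s{\log(1/m)}\,\cW(E),
\]
and \eqref{eqmain} follows from Lemma \ref{lemasym}. For the sets of Proposition \ref{propsharp}, \eqref{Pdef} and \eqref{intK} give instead
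\[
P_{\gamma,s}(E)^2\le P_{\gamma,s}(S_m)^2\Bigl(1+\frac{Cs}{R^2}\,\eps^2\Bigr),\qquad\cA(E)\asymp\eps .
\]
This proves the second assertion.
\end{proof}

\end{document}
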